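# The stable cohomology of the Satake compactification, via a homotopy fibre and a logarithmic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Charney–Lee and Chen–Looijenga on the stable cohomology of the Satake compactification of $A_g$ and its mixed Hodge structure. The Hopf algebra is read off from one exact sequence of homotopy groups. The Hodge types are found by multiplying with the form $\bigwedge d\tau_{ab}$ at the deepest cusp. The proof uses no toroidal compactification, no mixed Hodge modules and no spectral sequence of Hopf algebras.

## 1. Introduction

Cohomology has rational coefficients, extended to $\mathbb C$ when we use forms or the Hodge filtration. Let $A_g$ be the coarse moduli space of principally polarized complex abelian varieties of dimension $g$. Let
$$j\colon A_g\hookrightarrow S_g=A_g\sqcup A_{g-1}\sqcup\dots\sqcup A_0$$
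be its Satake compactification, and write $A_0=\{\infty\}$.

The product of abelian varieties extends to morphisms $S_g\times S_h\to S_{g+h}$. Multiplication by a fixed elliptic curve gives stabilization maps, and $S_g\to S_{g+1}$ is homotopic to the inclusion of the boundary. Cohomology stabilizes in each degree, by (B) and Lemma 1 below. The limits $H^*(S_\infty)$ and $H^*(A_\infty)$ are therefore connected, commutative and cocommutative Hopf algebras with mixed Hodge structures, and $j^*$ respects these structures. Let $ch_i$ and $c_i$ be the Chern character components and Chern classes of the Hodge bundle.

**Theorem.**

**(a)** *$H^*(S_\infty)$ is the polynomial algebra on primitive classes $y_r$ $(r\ge1)$ and $\widetilde{ch}_{2r+1}$ $(r\ge0)$, both of degree $4r+2$, with*
$$j^*y_r=0,\qquad j^*\widetilde{ch}_{2r+1}=ch_{2r+1}.$$
*If $\tilde c_{2r+1}$ is the resulting lift of $c_{2r+1}$, then also $H^*(S_\infty)=\mathbb Q[y_1,y_2,\dots,\tilde c_1,\tilde c_3,\dots]$.*

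**(b)** *The class $y_r$ has Hodge type $(0,0)$. The classes $\widetilde{ch}_{2r+1}$ and $\tilde c_{2r+1}$ have type $(2r+1,2r+1)$. For $r\ge1$, the primitive part $P^{4r+2}$ is an extension of mixed Hodge structures*
$$0\to\mathbb Q(0)\to P^{4r+2}\to\mathbb Q(-2r-1)\to0 .$$

As in [CL1], the type of a rational lift is understood in $\mathrm{Gr}^W$. We also obtain complex lifts that have this type in Deligne's bigrading.

### Previous work

Charney and Lee [ChL] proved (a). They replaced $S_g$ by the classifying space of a category and used a fibration from Hermitian K-theory, which they attribute to Giffen. Their model is generalized in [CL2].

Chen and Looijenga [CL1] reproved (a) and proved (b). Theirs is the simplest proof of the theorem that I know. General results on Hodge structures at a Baily–Borel boundary are in [BW], and these too use toroidal compactifications. Nair and Looijenga showed that the extension in (b) does not split; see [L]. That is a separate result, which we neither use nor reprove.

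### What is new

The theorem is known, and the contribution is the proof. It replaces both main arguments of [CL1].

* **The Hopf algebra.** In [CL1] one forms a limit of Leray spectral sequences, gives it a compatible coproduct, and follows primitive elements through its pages. Here we fix one large $g$. A one-paragraph argument shows that the homotopy fibre of $j$ has the cohomology of $GL_g(\mathbb Z)$ in low degrees. The homotopy exact sequence then gives (a) by parity.

* **The Hodge types.** In [CL1] one uses mixed Hodge modules, an admissible cone decomposition, the associated toroidal resolution and its real counterpart with corners, and an equivariant comparison with a nerve. Here we observe that $y_r$ comes from a class $a$ on the link of $\infty$, and that $a\cup[\bigwedge d\tau_{ab}]\neq0$. The form is logarithmic and of top holomorphic degree, so the product would vanish if $y_r$ lay in $F^1$.

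The preparatory Lemmas 1 and 2 follow ideas of [CL1] and are proved here in full. The argument for Proposition 3 is a sheaf version of Zeeman's comparison principle [Z]. The logarithmic behaviour of $\bigwedge d\tau_{ab}$ is classical and is usually read off from toroidal coordinates [Mu]. We obtain it from the Schwarz lemma. Products with the analogous form are familiar from the cusps of Hilbert modular varieties [F2, Ch. III].

## 2. Classical inputs

The first three inputs are also those of [CL1]. The last two are general topology and Hodge theory.

**(B) Borel's theorems** ([B1, §11], [B2, Thm. 4.4]). In any fixed range of degrees, the following hold for large $g$ and $n$.

* $H^*(A_g)=\mathbb Q[ch_1,ch_3,\dots]$, and the level 3 cover of $A_g$ has the same cohomology.
* $H^*(GL_n\mathbb Z)$ is an exterior algebra with one generator in each degree $5,9,13,\dots$, and stabilization is an isomorphism.
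* For fixed $w\ge1$, we have $H^*(GL_n\mathbb Z;V^{\otimes w})=0$, where $V=\mathrm{Hom}(\mathbb Z^n,\mathbb Q)$.

**(BS) Borel–Serre** [BS, Cor. 11.4.3]. The virtual cohomological dimension of $Sp_{2h}(\mathbb Z)$ is $\dim_{\mathbb R}A_h-h$. By Poincaré duality, $H^q_c(A_h;\mathcal V)=0$ for $q<h$ whenever the sheaf $\mathcal V$ comes from a representation of $Sp_{2h}(\mathbb Z)$ over $\mathbb Q$.

**(S) The Satake topology** ([BB, §4], [F1, Ch. II]). Put $\Gamma=Sp_{2g}(\mathbb Z)$. Then $S_g=\Gamma\backslash\bigsqcup_I\mathfrak H_I$. Here $I\subset\mathbb Z^{2g}$ runs over the primitive isotropic sublattices, and $\mathfrak H_I$ is the Siegel space of $I^\perp/I$. Write $\mathfrak H$ for the open piece, where $I=0$.

The stabilizer of $z\in\mathfrak H_I$ is
$$\Gamma_z=N_I\rtimes\bigl(GL(I)\times\mathrm{Aut}(z)\bigr).$$
The group $\mathrm{Aut}(z)\subset Sp(I^\perp/I)$ is finite. The group $N_I$ is a central extension of $I\otimes(I^\perp/I)$ by the symmetric tensors in $I\otimes I$.

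The point $z$ has a basis of $\Gamma_z$-stable open neighbourhoods $O$ such that:

* $\gamma O\cap O=\emptyset$ for $\gamma\notin\Gamma_z$;
* $O$ meets only the $\mathfrak H_J$ with $J\subset I$;
* $O\cap\mathfrak H$ is contractible.

Explicitly, let $n=\operatorname{rk}I$, and let $C_t$ be the convex open set of positive definite $n\times n$ matrices whose minimum on $\mathbb Z^n\smallsetminus0$ exceeds $t$. Then $\tau\in O\cap\mathfrak H$ means that the block of $\tau$ of size $g-n$ lies in a small ball about $z$, and that the Schur complement of that block in $\operatorname{Im}\tau$ lies in $C_t$, with $t$ large. At $\infty$ the condition is just $\operatorname{Im}\tau\in C_t$.

It follows that the stalk of $R^qj_*\mathbb Q$ at the image of $z$ is $H^q(\Gamma_z)$. The map to the stalk at a nearby $z'\in O$ is restriction to $\Gamma_{z'}\subset\Gamma_z$. On each stratum, the sheaf comes from the representation $H^q(N_I\rtimes GL(I))$ of $Sp(I^\perp/I)$.

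**(R) Rational homotopy.** Let $T$ be a simple space of finite type whose cohomology is a free graded-commutative algebra through degree $k+1$. Then evaluation on spheres identifies the indecomposables of degree $k$ with $\mathrm{Hom}(\pi_kT,\mathbb Q)$. Indeed, the generators define a map to a product of rational Eilenberg–MacLane spaces, and the rational Whitehead theorem [HMR] applies to it.

**(D) The Hodge filtration** ([D2, 3.2.13], [D3, 8.3.8]). Let $D$ and $Z$ be simple normal crossing divisors on a smooth projective variety $X$.

* $\Omega^\bullet_X(\log D)$ computes $H^*(X\smallsetminus D)$. The hypercohomology of its subcomplex $\Omega_X^{\ge1}(\log D)$ injects, with image $F^1$.
* $\Omega^\bullet_X(\log Z)(-Z)$ computes $H^*(X,Z)$. The hypercohomology of its subcomplex in degrees $\ge1$ has image $F^1$.

The second statement is the usual description of Deligne's filtration for a pair. It holds because $\Omega^p_X(\log Z)(-Z)$ is resolved by the $p$-forms on $X$ and on the intersections of components of $Z$.

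Finally, **$A_g$ and $S_g$ are simply connected.** The group $\Gamma$ is generated by conjugates of $SL_2(\mathbb Z)$, hence by elements with fixed points in $\mathfrak H$. So $\pi_1A_g=1$ by [Ar]. Since $S_g$ is normal, $\pi_1A_g\to\pi_1S_g$ is onto.

## 3. The homotopy fibre of $j$

Write $A=A_g$ and $S=S_g$.

**Lemma 1.** *Let $K$ be a complex of sheaves on $S$ in degrees $\ge0$. Suppose that on each stratum its cohomology sheaves come from representations. Then $H^q(S;K)\to H^q(S_m;K)$ is an isomorphism for $q<m\le g$.*

*Proof.* By (BS), $H^q_c(A_h;K)=0$ for $q<h$. Apply the long exact sequences of the pairs $(S_h,S_{h-1})$ for $m<h\le g$. ∎

For $K=\mathbb Q$, this is the stability of $H^*(S_g)$.

**Lemma 2.** *Fix $m$ and let $g$ be large. For $q<m$, the sheaf $R^qj_*\mathbb Q$ is locally constant on $S_m$. The projection $\Gamma_\infty\to GL_g\mathbb Z$ identifies its stalk at $\infty$ with $H^q(GL_g\mathbb Z)$.*

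*Proof.* Let $z\in\mathfrak H_I$ lie over $S_m$, so that $n=\operatorname{rk}I\ge g-m$ is large. Put $V=\mathrm{Hom}(I,\mathbb Q)$. Its tensor powers are semisimple $GL(I)$-modules. The Hochschild–Serre spectral sequence of the central extension $N_I$ has
$$E_2^{a,b}=\Lambda^a\bigl(V^{\oplus2(g-n)}\bigr)\otimes\Lambda^b\,\mathrm{Sym}^2V .$$
So each composition factor of $H^q(N_I\rtimes\mathrm{Aut}(z))\subset H^q(N_I)$ is a summand of some $V^{\otimes w}$ with $q\le w\le2q$. For $0<q<m$, these modules have no $GL(I)$-cohomology in degrees $<m$, by (B). By Hochschild–Serre again, $\Gamma_z\to GL(I)$ induces an isomorphism on cohomology in degrees $<m$.

Now let $z'\in O\cap\mathfrak H_J$ also lie over $S_m$. Choose a symplectic basis whose first $n'$ vectors span $J$ and whose first $n$ vectors span $I$. The standard subgroups $GL_{n'}\mathbb Z\subset GL_n\mathbb Z$ of $\Gamma$ split the projections $\Gamma_{z'}\to GL(J)$ and $\Gamma_z\to GL(I)$. Hence $H^q(\Gamma_z)\to H^q(\Gamma_{z'})$ is the stabilization map $H^q(GL_n\mathbb Z)\to H^q(GL_{n'}\mathbb Z)$. This is an isomorphism by (B). ∎

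Let $E$ be the space of paths in $S$ that start in $A$. Let $p\colon E\to S$ be the endpoint fibration, and put $\Phi=p^{-1}(\infty)$. Constant paths give a homotopy equivalence $\iota\colon A\to E$ with $p\iota=j$. Pullback by $\iota$ gives a morphism
$$\iota^*\colon Rp_*\mathbb Q\to Rj_*\mathbb Q .$$
The space $E$ is metrizable and locally contractible, so sheaf and singular cohomology agree on it. The sheaves $R^qp_*\mathbb Q$ are locally constant, with stalk $H^q(\Phi)$. On stalks at $\infty$, the map $\iota^*$ is a ring homomorphism.

**Proposition 3.** *In any fixed range of degrees, and for large $g$,*
$$\iota^*\colon H^*(\Phi)\longrightarrow(R^*j_*\mathbb Q)_\infty=H^*(GL_g\mathbb Z)$$
*is an isomorphism.*

*Proof.* Fix $m$, and let $\mathcal C$ be the restriction to $S_m$ of the cone of $\iota^*$. Since $\iota$ is a homotopy equivalence, $\iota^*$ is an isomorphism on cohomology over $S$. Lemma 1, applied to both complexes, gives $H^q(S_m;\mathcal C)=0$ for $q\le m-2$.

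In that range the sheaves $\mathcal H^q\mathcal C$ are locally constant by Lemma 2. They are constant because $S_m$ is simply connected. If one of them were nonzero, the lowest such would give
$$H^q(S_m;\mathcal C)=H^0(S_m;\mathcal H^q\mathcal C)\ne0 .$$
So they all vanish, and $\iota^*$ is an isomorphism on stalks over $S_m$ in degrees $\le m-2$. ∎

## 4. Proof of (a)

By Milnor–Moore [MM], $H^*(S_\infty)$ is the free graded-commutative algebra on its primitive part $P$. We have $P^1=0$, since $S$ is simply connected. The primitive part $P_A$ of $H^*(A_\infty)$ has basis $ch_1,ch_3,\dots$, by (B) and the additivity of the Chern character.

Fix $k\ge2$ and take $g$ large. The spaces $E\simeq A$ and $S$ are simply connected and of finite type, so $\Phi$ is connected, simple and of finite type. By Lemma 1, (B) and Proposition 3, we may apply (R) to all three spaces. In particular,
$$P^k=\mathrm{Hom}(\pi_kS,\mathbb Q),\qquad P_A^k=\mathrm{Hom}(\pi_kA,\mathbb Q).\tag{1}$$

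Through degree $k$, the rational homotopy of $A$ lies in even degrees. That of $\Phi$ is one-dimensional in degrees $5,9,13,\dots$ and zero otherwise. So $\pi_i\Phi\otimes\mathbb Q\to\pi_iA\otimes\mathbb Q$ is zero for $i\le k$. The dual of the homotopy exact sequence becomes
$$0\to\mathrm{Hom}(\pi_{k-1}\Phi,\mathbb Q)\to P^k\xrightarrow{\,j^*\,}P^k_A\to0 .\tag{2}$$

Thus $P^k=0$ unless $k=4r+2$. In that degree, $P^k$ has a basis consisting of a lift $\widetilde{ch}_{2r+1}$ of $ch_{2r+1}$ and, if $r\ge1$, a generator $y_r$ of the kernel.

The positive even components of the Chern character vanish, because the sum of the Hodge bundle and its dual is topologically a flat bundle. Newton's identities therefore express $c_{2r+1}$ as $(2r)!\,ch_{2r+1}$ plus a weighted homogeneous polynomial in the lower odd components. The same formula in the lifts defines $\tilde c_{2r+1}$. It is a triangular change of polynomial generators. This proves (a). ∎

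## 5. Proof of (b)

Fix $r\ge1$, put $k=4r+2$ and $y=y_r$, and take $g$ large. The space $P^k$ is the kernel of the reduced coproduct, and $\mathbb Qy$ is the kernel of $j^*$ on $P^k$. So $\mathbb Qy$ is a mixed Hodge substructure of rank one. It has type $(s,s)$ for some $s\ge0$. To prove that $s=0$, it suffices to show that
$$y\notin F^1H^k(S).$$

### Step 1. The class $y$ comes from a class on the link

Choose a contractible open neighbourhood $U$ of $\infty$, and regard $y$ as an element of $H^k(S,U)$. By (1), $y$ is nonzero on $\pi_k(S,U)\cong\pi_k(E,p^{-1}U)$. Hence $p^*y\in H^k(E,p^{-1}U)$ is nonzero. Its image in $H^k(E)=H^k(A)$ is zero. So $p^*y=\delta b$ for some nonzero class $b\in H^{k-1}(p^{-1}U)=H^{k-1}(\Phi)$.

Put $a=\iota^*b\in H^{k-1}(U\cap A)$. Then
$$j^*y=\delta a\quad\text{in }H^k(A,U\cap A).\tag{3}$$
By Proposition 3, the germ of $a$ at $\infty$ is the pullback of a nonzero class $a_0\in H^{k-1}(GL_g\mathbb Z)$.

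### Step 2. The product with $\bigwedge d\tau_{ab}$ is nonzero

Let $f\colon A'\to A$ be the level 3 cover, which is a smooth variety. Let $U_t\subset U$, for $t$ large, be the neighbourhoods of $\infty$ described in (S). One connected component of $f^{-1}(U_t\cap A)$ is
$$M_t=\{\tau:\operatorname{Im}\tau\in C_t\}\big/\bigl(\tau\sim u\tau u^{\mathsf T}+3B\bigr).$$
Here $B$ runs over the integral symmetric matrices, and $u$ runs over $G=\ker\bigl(GL_g\mathbb Z\to GL_g(\mathbb Z/3)\bigr)$.

The group $G$ is torsion-free and lies in $SL_g\mathbb Z$. The substitution above multiplies the form
$$\omega=\bigwedge_{a\le b}d\tau_{ab}$$
by $(\det u)^{g+1}=1$. So $\omega$ descends to $M_t$. It is a holomorphic form of top degree $\ell=g(g+1)/2$, and is therefore closed.

The imaginary part defines an oriented bundle $\nu\colon M_t\to G\backslash C_t$ whose fibres are compact $\ell$-tori. On each fibre, $\omega$ is a volume form of total mass $3^\ell$. The base is a $K(G,1)$, and $f^*a=\nu^*(a_0|_G)$ on $M_t$. Restriction to a subgroup of finite index is injective on rational cohomology. Integration along the fibres therefore gives
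$$\nu_*\bigl(f^*a\cup[\omega]\bigr)=\pm3^\ell\,a_0|_G\neq0 .$$
Thus
$$f^*a\cup[\omega]\ne0\quad\text{on }M_t\text{ for all large }t.\tag{4}$$

### Step 3. The form $\omega$ is logarithmic

By Hironaka's theorem, $f$ extends to a morphism $f\colon X\to S$ from a smooth projective compactification of $A'$, such that $D=X\smallsetminus A'$ and $Z=f^{-1}(\infty)_{\rm red}\subset D$ are simple normal crossing divisors. Any such $X$ will do. Extend $\omega$ by zero to the other components of $f^{-1}(U_t)\smallsetminus D$.

We claim that $\omega$ is a section of $\Omega^\ell_X(\log D)$ on $f^{-1}(U_t)$. Take a coordinate polydisc in this open set in which $D\subset\{z_1\cdots z_\ell=0\}$. We may assume that $(\Delta^*)^\ell\subset M_t$, since otherwise $\omega=0$ there.

Write $z_i=e^{2\pi\sqrt{-1}\,w_i}$, with $w_i$ in the upper half-plane $\mathbb H$. The inclusion into $M_t$ lifts to a holomorphic map $\tau\colon\mathbb H^\ell\to\mathfrak H$. We have
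$$\omega=h\,dw_1\wedge\dots\wedge dw_\ell,$$
where the Jacobian determinant $h$ of $\tau$ is a single-valued holomorphic function on $(\Delta^*)^\ell$.

Each entry of $\tau$ is a linear combination of functions $\varphi=v^{\mathsf T}\tau v$ with $v\in\mathbb Z^g\smallsetminus0$. These functions take values in $\mathbb H$, so the Schwarz–Pick lemma gives
$$\Bigl|\frac{\partial\varphi}{\partial w_i}\Bigr|\le\frac{\operatorname{Im}\varphi}{\operatorname{Im}w_i}.$$
Consider the region where $|\operatorname{Re}w_i|\le1\le\operatorname{Im}w_i$ for all $i$. Integrating the inequality in the imaginary directions gives $\operatorname{Im}\varphi=O(\prod_i\operatorname{Im}w_i)$ there. The same bound then holds for the partial derivatives of $\varphi$. Hence, near the origin,
$$h=O\Bigl(\prod_i\bigl|\log|z_i|\bigr|^{\ell}\Bigr).$$
By Cauchy's estimates, the Laurent series of $h$ has no negative exponents. So $\omega$ has at most simple poles. It is holomorphic off $D$, which proves the claim.

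### Step 4. If $y\in F^1$, the product vanishes

In terms of the mixed Hodge structure on the link, this step says that $F^1\cdot F^\ell\subset F^{\ell+1}=0$. We check it directly from (D).

Let $\mathcal K\subset\mathcal L(-Z)\subset\mathcal L$ be the Dolbeault resolutions of
$$\Omega_X^\bullet(\log Z)(-Z)\subset\Omega_X^\bullet(\log D)(-Z)\subset\Omega_X^\bullet(\log D).$$
They are obtained by tensoring over $\mathcal O_X$ with the smooth $(0,*)$-forms. Sections of $\mathcal K$ are smooth forms on $X$.

The first two complexes are exact at every point of $Z$. Indeed, let $z_1=0$ be a branch of $Z$. The Lie derivative along $z_1\partial/\partial z_1$ is null-homotopic by Cartan's formula. It is also invertible on the holomorphic stalks: in a logarithmic frame it multiplies the term in $z_1^n$ by $n$, and only $n\ge1$ occurs. Since the Dolbeault sheaves are fine, we obtain:

> $(*)$ A closed section of $\mathcal K$ or $\mathcal L(-Z)$ defined near $Z$ has a primitive near $Z$ in the same complex.

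Suppose that $y\in F^1$. We choose three forms.

* By (D), the class $f^*y\in F^1H^k(X,Z)$ is represented by a closed form $\alpha\in\mathcal K(X)$ with no $(0,k)$-component.
* The class of $\alpha$ in $H^k(A')$ is zero. By the injectivity in (D), $\alpha=d\beta$ for some $\beta\in\mathcal L(X)$ with no $(0,k-1)$-component.
* By $(*)$ and a cutoff function, there is $\gamma\in\mathcal K(X)$ with $\alpha=d\gamma$ near $Z$.

For a small open neighbourhood $V\subset f^{-1}(U)$ of $Z$, the form $\alpha-d\gamma$ vanishes on $V$ and represents $f^*y\in H^k(X,V)$. On $A'$ it equals $d(\beta-\gamma)$. By (3), the classes $[\beta-\gamma]$ and $f^*a$ in $H^{k-1}(V\cap A')$ have the same coboundary in $H^k(A',V\cap A')$. Since $k-1$ is odd, $H^{k-1}(A')=0$ by (B). Therefore
$$f^*a=[\beta-\gamma]\quad\text{on }V\cap A'.$$

The form $\omega$ has type $(\ell,0)$, so $\alpha\wedge\omega=\beta\wedge\omega=0$. Thus $f^*a\cup[\omega]$ is represented near $Z$ by the closed form $-\gamma\wedge\omega$. By Step 3, this is a section of $\mathcal L(-Z)$. By $(*)$, it is exact on a neighbourhood of $Z$.

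Since $f$ is proper, that neighbourhood contains $M_t$ for large $t$. This contradicts (4). Hence $y\notin F^1$, and $y$ has type $(0,0)$.

### Conclusion

The class $ch_{2r+1}$ is algebraic, so it spans a copy of $\mathbb Q(-2r-1)$. Sequence (2) is therefore the extension stated in (b). For $r=0$ it gives $P^2\cong\mathbb Q(-1)$.

Multiplication $\mathrm{Sym}(P)\to H^*(S_\infty)$ is an isomorphism of mixed Hodge structures. So $\mathrm{Gr}^WH^*(S_\infty)$ is the polynomial algebra on the $y_r$, of type $(0,0)$, and the images of the $\widetilde{ch}_{2r+1}$, of type $(2r+1,2r+1)$.

By strictness, $ch_{2r+1}$ has a unique complex primitive lift in $F^{2r+1}$. This lift lies in $F^{2r+1}\cap W_{4r+2}$. Because all Hodge types are diagonal, that intersection is the $(2r+1,2r+1)$-part of Deligne's bigrading.

In both senses, $\tilde c_{2r+1}$ has the same type as $\widetilde{ch}_{2r+1}$, since it is a weighted homogeneous polynomial in the lifts. This proves (b). ∎
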